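\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Onset of convection in a rapidly rotating sphere]{The $E^{-4/3}$ law for the onset of convection in a rapidly rotating sphere}
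\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Boussinesq equations for a self-gravitating, uniformly heated fluid in a ball that rotates with Ekman number $E$. For every Prandtl number, and for no-slip or stress-free walls, we prove that the critical Rayleigh number lies between two constant multiples of $E^{-4/3}$. This is the law predicted by the formal asymptotics of Roberts and Busse. For Rayleigh numbers much larger than $E^{-4/3}$ we also determine the growth rate to leading order and count the fastest growing modes. To prove instability we glue frozen-coefficient Green's functions over a partition of the ball into thin columns, and use the result to bound the rank of a Riesz projector from below. Stability follows from an explicit inversion of the Coriolis operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

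A ball of fluid that is heated from within, and held together by its own gravity, starts to convect once the heating is strong enough. Rotation delays this instability, and the size of the delay is a basic quantity in the theory of planetary cores. Let $D\subset\R^3$ be the unit ball. In the Boussinesq approximation and in the rotating frame, the deviation $(u,\theta)$ from the conducting state solves
\begin{equation}\label{eq:boussinesq}
\left\{
\begin{aligned}
\partial_tu+u\cdot\nabla u+\tau\,e_z\times u+\nabla p&=\Delta u+R\,\theta x,\qquad \Div u=0,\\
P(\partial_t\theta+u\cdot\nabla\theta)&=\Delta\theta+u\cdot x,\\
u|_{\partial D}=0,\qquad\theta|_{\partial D}&=0.
\end{aligned}
\right.
\end{equation}
Here $R>0$ is the Rayleigh number, $P>0$ is the Prandtl number, and $\tau=1/E\ge0$ is the inverse Ekman number. The factors $x$ appear because gravity and the gradient of the conduction temperature are both proportional to the position vector, see \cite[Chapter VI]{Cha61}. In the Earth's core $E$ is about $10^{-15}$, so the regime of interest is $E\to0$.

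The \emph{critical Rayleigh number} $R_c$ is the infimum of those $R$ for which the linearisation of \eqref{eq:boussinesq} has an eigenvalue with non-negative real part. The classical prediction is that, for fixed $P$,
\begin{equation}\label{eq:law}
R_c\asymp E^{-4/3}\qquad\text{as }E\to0.
\end{equation}
For a plane layer, where the variables separate, this goes back to Chandrasekhar \cite{Cha61}. For the sphere it was derived by Roberts \cite{Rob68} and Busse \cite{Bus70}, who froze the coefficients on each line parallel to the axis and found columnar waves of azimuthal wavenumber $m\sim E^{-1/3}$. Soward \cite{Sow77} then observed that the frequency of these waves varies with the distance from the axis. The resulting phase mixing prevents an eigenfunction from forming at the local threshold. Building on work of Yano \cite{Yan92}, Jones, Soward and Mussa \cite{JSM00} attached the critical mode to a complex turning point. They recovered \eqref{eq:law} with a larger constant, in agreement with numerical computations. Spherical shells are treated in \cite{DSJJC04}.

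These derivations are formal. To the best of our knowledge, neither inequality in \eqref{eq:law} has been proved for the sphere. Each meets a real obstacle.
\begin{itemize}
\item The Coriolis force does no work, so the energy method gives only $R_c\gtrsim1$. A better bound must use the shape of the container: next to an insulating vertical wall, convection sets in already at $R\sim E^{-1}$ \cite{HB93}.
\item The linearised operator is far from normal. As Soward's observation shows, an unstable local dispersion relation need not produce an unstable eigenvalue.
\end{itemize}
In this paper we prove \eqref{eq:law}.

\subsection{Preliminaries and main results}

Let $\mathbb P$ be the Leray projector. The \emph{convection operator}
\[
\cL(u,\theta)=\Big(\mathbb P\big(\Delta u-\tau e_z\times u+R\theta x\big),\ P^{-1}(\Delta\theta+u\cdot x)\Big)
\]
acts on $L^2_\sigma(D)\times L^2(D)$ with Dirichlet boundary conditions. It is a bounded perturbation of a self-adjoint operator with compact resolvent, so its spectrum is discrete. Its eigenvalue problem reads
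\begin{equation}\label{eq:eig}
\lambda u+\tau e_z\times u+\nabla p=\Delta u+R\theta x,\qquad P\lambda\theta=\Delta\theta+w,\qquad w:=u\cdot x.
\end{equation}
Since $\cL$ commutes with rotations about $e_z$, it preserves the \emph{azimuthal wavenumber} $m\in\mathbb Z$. That is, it preserves the class of fields whose cylindrical components depend on the azimuth $\varphi$ through the factor $e^{im\varphi}$.

\subsubsection*{Main results}
Our first theorem holds for all rotation rates.

\begin{theorem}\label{thm:main}
Let $P>0$ and $P_0=\min\{P,1\}$. There are an absolute constant $c>0$ and a constant $C=C(P)$ such that the following holds for every $\tau\ge0$.
\begin{enumerate}
\item[(i)] If $R\le c\,(1+(P_0\tau)^{4/3})$, then every eigenvalue of $\cL$ has negative real part.
\item[(ii)] If $R\ge C(1+\tau^{4/3})$, then $\cL$ has an eigenvalue with positive real part.
\end{enumerate}
In particular, $cP_0^{4/3}E^{-4/3}\le R_c\le2CE^{-4/3}$ for all $E\le1$.
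\end{theorem}

Part (ii) is contained in the following description of the unstable spectrum. We set
\begin{equation}\label{eq:N}
\lambda_*=\sqrt{R/P},\qquad N=\frac{R^{5/4}}{\tau+R^{1/2}}.
\end{equation}

\begin{theorem}\label{thm:count}
Let $P>0$ and $\sigma\in(0,\frac12]$. There is $C=C(P,\sigma)$ such that the following holds whenever $R\ge C(1+\tau^{4/3})$.
\begin{enumerate}
\item[(i)] Every eigenvalue of $\cL$ satisfies $\Re\lambda\le\lambda_*$. The number of eigenvalues in the disc $|\lambda-\lambda_*|<\sigma\lambda_*$, counted with algebraic multiplicity, lies between $N/C$ and $CN$.
\item[(ii)] Eigenvalues in this disc occur for at least $R^{1/4}/C$ different azimuthal wavenumbers $m$ with $R^{1/4}/C\le|m|\le CR^{1/4}$.
\end{enumerate}
\end{theorem}

The largest growth rate is therefore $(1+o(1))\sqrt{R/P}$ as $R/(1+\tau^{4/3})\to\infty$. When $R$ is a large fixed multiple of $E^{-4/3}$, Theorem \ref{thm:count} gives on the order of $E^{-2/3}$ modes with growth rate $\asymp E^{-2/3}$, and it gives the predicted wavenumbers $|m|\asymp E^{-1/3}$. Both theorems are extended to stress-free walls in Section \ref{s:free}.

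\begin{remark}
By the principle of linearised stability \cite[Section 5.1]{Hen81}, the conducting state of \eqref{eq:boussinesq} is locally asymptotically stable in case (i) of Theorem \ref{thm:main}, and nonlinearly unstable in case (ii). We make no claim about large perturbations.
\end{remark}

\begin{remark}
We determine the exponent in \eqref{eq:law}, but not the prefactor. We do not prove that $E^{4/3}R_c$ converges, and so we do not justify the value of the limit computed in \cite{JSM00}.
\end{remark}

\subsection*{Notation}
\begin{itemize}
\item We write $x=(x',z)$ and $\rho=1-|x|^2$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm, and $\ip\cdot\cdot$ is linear in its first argument. The Schatten classes are denoted by $\cS_p$.
\item Functions in $H^1_0(D)$ are extended by zero. They satisfy Hardy's inequality $\|f/\rho\|\lesssim\|\nabla f\|$.
\item $M_\delta$ is convolution with a standard radial mollifier supported in the ball of radius $\delta$. By Plancherel's theorem, for $f,g\in H^1(\R^3)$,
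\begin{equation}\label{eq:moll}
\|f-M_\delta f\|\lesssim\delta\|\nabla f\|,\qquad|\ip g{f-M_\delta f}|\lesssim\delta^2\|\nabla g\|\,\|\nabla f\|.
\end{equation}
\item In Sections \ref{s:apriori}, \ref{s:stab} and \ref{s:test}, the constants in $\lesssim$ are absolute. Elsewhere they may depend on $P$, and they are locally uniform in the spectral parameter $\mu\in\{\Re\mu>0\}$.
\end{itemize}

\section{Strategy}

\subsection{Green's functions and the rank of the Riesz projector}

Our proof of instability shares some features with the method by which Navarro-Fern\'andez and Villringer \cite{NV25} constructed a growing mode of the smooth Ponomarenko dynamo. They cut the domain into short intervals and replace the operator on each interval by one with an explicit Green's function, in most cases by freezing its coefficients. They then glue the Green's functions and integrate along a contour, to show that a Riesz projector does not vanish.

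In \cite{NV25}, one local operator has an isolated unstable eigenvalue, and all the others are invertible near that eigenvalue. Here the local operators have continuous spectrum reaching into the right half-plane, so no contour separates one of them from the rest. We therefore glue only to the right of the spectrum, and we study the rank of the projector instead of its action on a test function. The steps are as follows.
\begin{enumerate}
\item With $\lambda=R^{1/2}\mu$, we rewrite \eqref{eq:eig} as a scalar equation $w=K(\mu)w$. The rank of a Riesz projector of $\cL$ is then a contour integral of $F'/F$, where $F$ is a regularised determinant of $I-K$.
\item We partition $D$ into about $N$ columnar cells. The Taylor--Proudman constraint shows that functions in the range of $K$ are nearly constant on each cell. This gives $\log|F|\lesssim N$.
\item On each cell, $K$ is close to a frozen-coefficient Green's operator. Summing over the cells shows that $N^{-1}\log F$ converges, to the right of the spectrum, to an explicit function $f$.
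\item The function $f$ has a singularity at $\mu_*=P^{-1/2}$. If the Riesz projector of a disc around $\mu_*$ had rank $o(N)$, then $f$ would continue holomorphically to that disc.
\end{enumerate}
No eigenfunction is constructed, and no boundary layer has to be resolved. Phase mixing could in principle remove the singularity in the last step. It does not, because the local frequency vanishes where the local growth rate is close to its maximum.

\subsection{Design of the test field}

For stability we must show that the work $\Re\ip w\theta$ done by buoyancy is small. We write a smoothed version of $\theta x$ as $e_z\times v$ plus a gradient, with $v$ divergence-free and tangent to the wall. Testing the momentum equation with $v$ then gains a factor $1/\tau$. In a ball, $v$ is given by explicit integrals along vertical chords. Near the wall it is tangent to the vertical translates of the wall, so it can be cut off there without creating any divergence. One term of the resulting identity is too large to be estimated. It describes the advection of heat by the thermal wind, and it turns out to be purely imaginary.

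\subsection{Comparison with existing literature}

The rigorous results on rotating convection that we know of address other questions. They include bounds on heat transport and on other long-time averages \cite{CHP99,ZAMJ26}, and the existence of weak solutions for a model of the Earth's core \cite{BSW26}. Glued resolvents and Riesz projectors have also been used by Niebel \cite{Nie26} to construct a Lipschitz fast dynamo. As in \cite{NV25}, that argument starts from an isolated eigenvalue of a local model.

Two further ingredients have clear precedents. The principle that an analytic singularity of a phase-space integral forces many eigenvalues of a non-self-adjoint problem is taken from Sj\"ostrand's work on resonances \cite{Sjo97}. Solving the geostrophic balance along vertical chords is classical \cite{Tay63,Rob68}, and so is the correction of test fields inside the Ekman layer \cite{CDGG06}.

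\section{Analysis of the equations}

\subsection{The frozen-coefficient model}

Buoyancy balances diffusion at wavenumbers of order $R^{1/4}$. The Coriolis force acts on the same time scale only if the vertical wavenumber is small enough. This suggests the scales
\begin{equation}\label{eq:scales}
\kappa=R^{1/4},\qquad\nu=\frac{\kappa^3}{\tau+\kappa^2},\qquad\alpha=\frac\nu\kappa\in(0,1],\qquad\lambda=\kappa^2\mu,\qquad\mu_*=P^{-1/2}.
\end{equation}
Note that
\[
N=\kappa^2\nu,\qquad\frac\tau{\kappa^2}=\frac{1-\alpha}\alpha,\qquad\tfrac12\min\{\kappa,\kappa^3/\tau\}\le\nu\le\min\{\kappa,\kappa^3/\tau\}.
\]
In particular, $\nu$ is large when $R/(1+\tau^{4/3})$ is large.

We consider plane waves with wave vector $(\kappa\xi_1,\kappa\xi_2,\nu\xi_3)$, and we also allow the limiting value $\alpha=0$. For $x\in D$ and $\xi\in\R^3$ with $(\xi_1,\xi_2)\ne0$, put
\[
\eta=(\xi_1,\xi_2,\alpha\xi_3),\qquad q=|\eta|^2,\qquad\varpi=(1-\alpha)\frac{\xi_3}{|\eta|},\qquad b=|\pi_\eta x|^2,
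\]
where $\pi_\eta$ is the orthogonal projection onto $\eta^\perp$. On $\eta^\perp$ let $J=|\eta|^{-1}\eta\times{}$. This is a real skew map with $J^2=-I$. For $\Re\mu>0$ we define
\begin{equation}\label{eq:symbol}
a(x,\xi,\mu)=\frac{x\cdot(\mu+q+\varpi J)^{-1}\pi_\eta x}{P\mu+q}=\frac{b\,(\mu+q)}{\big((\mu+q)^2+\varpi^2\big)(P\mu+q)}.
\end{equation}
The local dispersion relation is $a=1$. We prove the following properties of $a$ in Appendix \ref{s:app}.

\begin{lemma}\label{lem:symbol}
Let $\alpha\in[0,1]$. Then $|a|\le(\mu_*/\Re\mu)^2$ and $|a|\lesssim(1+|\xi|)^{-1}$. The function
\[
f(\mu)=-\frac1{(2\pi)^3}\sum_{n\ge7}\frac1n\int_D\int_{\R^3}a(x,\xi,\mu)^n\dd\xi\dd x
\]
is holomorphic for $\Re\mu>\mu_*$, and $f'$ has no holomorphic extension to any disc centred at $\mu_*$.
\end{lemma}

\subsection{Reformulation as a scalar equation}\label{s:reform}

For $\Re\mu>0$, let $u=S(\mu)g$ and $\Theta=T(\mu)w$ be the solutions, vanishing on $\partial D$, of
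\begin{equation}\label{eq:ST}
\mu u-\kappa^{-2}\Delta u+\kappa^{-2}\tau e_z\times u+\nabla p=g,\quad\Div u=0,\qquad\quad P\mu\Theta-\kappa^{-2}\Delta\Theta=w.
\end{equation}
The Lax--Milgram theorem gives
\begin{equation}\label{eq:STbounds}
\|S\|\le\frac1{\Re\mu},\qquad\|\nabla Sg\|\lesssim\kappa\|g\|,\qquad\|T\|\le\frac1{P\Re\mu}.
\end{equation}
We define a holomorphic family of operators on $L^2(D)$ by
\begin{equation}\label{eq:K}
K(\mu)w=x\cdot S(\mu)\big(x\,T(\mu)w\big),\qquad\text{so that}\qquad\|K(\mu)\|\le(\mu_*/\Re\mu)^2.
\end{equation}
In the unknowns $(u,\kappa^2\theta)$, and up to constant factors in the two rows, $\kappa^2\mu-\cL$ is the block operator
\begin{equation}\label{eq:block}
\begin{pmatrix}S^{-1}&-\mathbb Px\\-x\,\cdot&T^{-1}\end{pmatrix},\qquad\text{with Schur complement}\qquad(I-K)\,T^{-1}.
\end{equation}

We shall see that $K(\mu)$ is locally bounded in $\cS_6\subset\cS_7$. We may thus form the regularised determinant $F(\mu)=\det_7(I-K(\mu))$. It is holomorphic and satisfies
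\begin{equation}\label{eq:det}
\log|F|\lesssim\|K\|_{\cS_7}^7,\qquad\qquad F=\exp\Big(-\sum_{n\ge7}\frac{\tr K^n}n\Big)\quad\text{if }\|K\|<1,
\end{equation}
see \cite[Chapter 9]{Sim05}. The order of a zero of $F$ is its multiplicity as a characteristic value of $I-K$, in the sense of Gohberg and Sigal \cite{GS71}. This multiplicity does not change under multiplication by invertible holomorphic families, and for a linear pencil it is the algebraic multiplicity of the eigenvalue. Hence, by \eqref{eq:block}, if $\Gamma\subset\{\Re\mu>0\}$ is a circle on which $F\neq0$, then
\begin{equation}\label{eq:rank}
\operatorname{rank}\frac1{2\pi i}\oint_{\kappa^2\Gamma}(\lambda-\cL)^{-1}\dd\lambda=\frac1{2\pi i}\oint_\Gamma\frac{F'(\mu)}{F(\mu)}\dd\mu.
\end{equation}
All of this applies equally to the restriction $K_m$ of $K$ to functions of azimuthal wavenumber $m$.

\section{A-priori estimates on the convection operator}\label{s:apriori}

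\begin{lemma}\label{lem:apriori}
Let $(u,\theta)\ne0$ solve \eqref{eq:eig} with $\Re\lambda\ge0$, and put $Y=\Re\ip w\theta$. Then $Y>0$ and
\begin{equation}\label{eq:apriori}
\|\nabla\theta\|^2\le Y,\qquad\|\nabla u\|^2\le RY,\qquad P_0|\lambda|\,\|\theta\|^2\le|\ip w\theta|,\qquad P_0|\lambda|\lesssim R^{1/2}.
\end{equation}
Moreover, $R\gtrsim1$ and $\Re\lambda\le\lambda_*$. If $(u,\theta)$ has azimuthal wavenumber $m$, then $|m|\le1+R^{1/4}$.
\end{lemma}

\begin{proof}
Testing the two equations with $u$ and $\theta$ gives
\begin{equation}\label{eq:energy}
\Re\lambda\,\|u\|^2+\|\nabla u\|^2=RY,\qquad P\lambda\|\theta\|^2+\|\nabla\theta\|^2=\ip w\theta.
\end{equation}
This proves $Y>0$ and the first three bounds in \eqref{eq:apriori}. By Poincar\'e's inequality, $Y\lesssim\|\nabla u\|\|\nabla\theta\|\le R^{1/2}Y$, so $R\gtrsim1$.

Next, expand $w\in H^1_0$ in eigenfunctions of the Dirichlet Laplacian $-\Delta$, with eigenvalues $s_j$ and coefficients $w_j$. If $\lambda\neq0$, then
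\[
Y=\sum_j\frac{P\Re\lambda+s_j}{|P\lambda+s_j|^2}\,|w_j|^2\le\frac{P\Re\lambda\,\|w\|^2+\|\nabla w\|^2}{P^2|\lambda|^2}\lesssim\frac{\max\{P,1\}\,RY}{P^2|\lambda|^2},
\]
and the last bound in \eqref{eq:apriori} follows.

Finally, \eqref{eq:energy} yields
\[
\Re\lambda\,\big(\|u\|^2+RP\|\theta\|^2\big)+\|\nabla u\|^2+R\|\nabla\theta\|^2=2RY\le2R\|u\|\|\theta\|.
\]
The right-hand side is at most $\lambda_*(\|u\|^2+RP\|\theta\|^2)$, so $\Re\lambda\le\lambda_*$. It is also at most $R^{1/2}(\|u\|^2+R\|\theta\|^2)$. This bounds $m$, since $|\nabla u|\ge(|m|-1)|u|$ and $|\nabla\theta|\ge|m||\theta|$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:count}}

The proofs rest on two propositions, which we establish in Sections \ref{s:green} and \ref{s:test}. The first contains what we need about the glued Green's functions.

\begin{proposition}\label{prop:green}
If $\nu\ge1$, then
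\begin{equation}\label{eq:schatten}
\|K(\mu)\|_{\cS_6}^6\lesssim N,\qquad\sup_{m\in\mathbb Z}\|K_m(\mu)\|_{\cS_6}^6\lesssim\kappa\nu.
\end{equation}
Furthermore, let $(R_j,\tau_j)$ be a sequence along which $\nu_j\to\infty$ and $\alpha_j\to\alpha\in[0,1]$. Then, for every $n\ge7$ and $\Re\mu>0$,
\begin{equation}\label{eq:moments}
\lim_{j\to\infty}\frac{\tr K(\mu)^n}{N}=\frac1{(2\pi)^3}\int_D\int_{\R^3}a(x,\xi,\mu)^n\dd\xi\dd x.
\end{equation}
\end{proposition}

The second provides the test field.

\begin{proposition}\label{prop:test}
Let $0<\delta\le\frac14$, and let $\psi$ be a smooth complex function supported in $\{\rho\ge\delta\}$. There are $A\in C^\infty(\overline D;\C^3)$ and a divergence-free $\tilde v\in C_c^\infty(D;\C^3)$ with the following properties. The field $v=\curl A$ equals $\tilde v$ on $\supp\psi$, and
\begin{gather}
e_z\times v=\psi x+\nabla A_z\quad\text{in }D,\qquad\quad A\times x=0,\quad v\cdot x=0\quad\text{on }\partial D,\label{eq:t1}\\
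\|A\|\lesssim\|\psi\|,\qquad\|v\|+\|\tilde v\|\lesssim\|\nabla\psi\|,\qquad\|\nabla v\|+\|\nabla\tilde v\|\lesssim\|\nabla^2\psi\|+\delta^{-1}\|\nabla\psi\|,\label{eq:t2}\\
\int_D|u|\,|v-\tilde v|\dd x\lesssim\delta^2\|\nabla u\|\,\|\nabla\psi\|\qquad\text{for all }u\in H^1_0(D).\label{eq:t3}
\end{gather}
\end{proposition}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The bound $\Re\lambda\le\lambda_*$ is part of Lemma \ref{lem:apriori}. It suffices to prove the other claims for all sufficiently large $\nu$. By \eqref{eq:rank}, we have to count the zeros of $F$ in $B=\{|\mu-\mu_*|<\sigma\mu_*\}$.

\emph{Step 1. The upper bound.} By \eqref{eq:K}, \eqref{eq:det} and \eqref{eq:schatten},
\begin{equation}\label{eq:logF}
\log|F|\lesssim N\quad\text{for }\Re\mu>0,\qquad\quad|\tr K^n|\lesssim N(\mu_*/\Re\mu)^{2(n-6)}\quad\text{for }n\ge6.
\end{equation}
In particular, $\big|\log|F(2\mu_*)|\big|\lesssim N$. The disc $B$ lies within distance $\frac32\mu_*$ of $2\mu_*$. Jensen's formula on the disc of radius $\frac74\mu_*$ about $2\mu_*$ therefore shows that $F$ has $O(N)$ zeros in $B$. In the same way, each azimuthal wavenumber contributes $O(\kappa\nu)$ of them.

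\emph{Step 2. The lower bound.} Suppose that it fails. Then there is a sequence with $\nu_j\to\infty$ along which $F$ has $o(N)$ zeros in $B$. We may assume that $\alpha_j\to\alpha$. The functions $U_j=N^{-1}\log|F|$ are subharmonic on $\{\Re\mu>0\}$, and by \eqref{eq:logF} they are locally uniformly bounded above. On $\{\Re\mu>\mu_*\}$ they are locally uniformly bounded, and they converge there to $\Re f$ by \eqref{eq:det}, \eqref{eq:moments} and dominated convergence in $n$.

Consider a sequence of subharmonic functions on a connected open set that is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Such a sequence has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem 4.1.9]{Hor90}. Let $U$ be a limit of this kind for $(U_j)$, so that $U=\Re f$ for $\Re\mu>\mu_*$.

The measure $\Delta U_j$ is $2\pi/N$ times the counting measure of the zeros of $F$. Its mass in $B$ tends to zero, so $U$ is harmonic in $B$. But then $2\partial_\mu U$ is a holomorphic extension of $f'$ to $B$. This contradicts Lemma \ref{lem:symbol}, and (i) is proved.

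\emph{Step 3. The wavenumbers.} There are at least $c\kappa^2\nu$ zeros in $B$, and each wavenumber contributes $O(\kappa\nu)$. Hence at least $c'\kappa$ different wavenumbers contribute. When $\kappa$ is large, at least half of them satisfy $|m|\ge c'\kappa/8$. All of them satisfy $|m|\le1+\kappa$ by Lemma \ref{lem:apriori}.
\end{proof}

Taking $\sigma=\frac12$ gives part (ii) of Theorem \ref{thm:main}.

\subsection{Stability}\label{s:stab}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $(u,\theta)\neq0$ solve \eqref{eq:eig} with $\Re\lambda\ge0$. We must show that $R\gtrsim1+(P_0\tau)^{4/3}$. If $P_0\tau\le64$, this follows from Lemma \ref{lem:apriori}. Otherwise we set
\[
\delta=(P_0\tau)^{-1/3}<\tfrac14,\qquad\eps=R\delta^4,\qquad Z=\delta P_0|\lambda|\,\|\theta\|.
\]
The goal is $\eps\gtrsim1$, so we may assume $\eps\le1$. By \eqref{eq:apriori},
\begin{equation}\label{eq:sizes}
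\|\nabla\theta\|\le Y^{1/2},\qquad\delta^2\|\nabla u\|\le\eps^{1/2}Y^{1/2},\qquad\delta^2P_0|\lambda|\lesssim\eps^{1/2}.
\end{equation}

\emph{Step 1. Smoothing the temperature.} Let $\chi=\chi_0(\rho/\delta)$, where $\chi_0:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $\psi=\chi M_\delta\theta$. Hardy's inequality and \eqref{eq:moll} bound the $L^2$ norms of $\theta$ and of $M_\delta\theta$ on $\{0<\rho\le2\delta\}$ by $C\delta\|\nabla\theta\|$. Hence
\begin{equation}\label{eq:psi}
\|\psi\|\le\|\theta\|,\qquad\delta^{-1}\|\theta-\psi\|+\|\nabla\psi\|+\delta\|\nabla^2\psi\|\lesssim\|\nabla\theta\|.
\end{equation}
We also have
\[
\ip w{\theta-\psi}=\ip w{(1-\chi)\theta}+\ip{\chi w}{\theta-M_\delta\theta}.
\]
For the first term we apply Hardy's inequality to both factors. For the second we use \eqref{eq:moll} and $\|\nabla(\chi w)\|\lesssim\|\nabla w\|$. This gives
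\begin{equation}\label{eq:rem}
|\ip w{\theta-\psi}|\lesssim\delta^2\|\nabla u\|\,\|\nabla\theta\|\le\eps^{1/2}Y.
\end{equation}

\emph{Step 2. Testing the momentum equation.} Let $A,v,\tilde v$ be given by Proposition \ref{prop:test}. By \eqref{eq:t1} and \eqref{eq:t3},
\[
\ip w\psi=\ip u{e_z\times v}=-\ip{e_z\times u}{\tilde v}+O(\eps^{1/2}Y).
\]
We test the first equation in \eqref{eq:eig} with $\tilde v$ and use $\tau^{-1}=P_0\delta^3$. Together with \eqref{eq:rem}, this yields
\begin{equation}\label{eq:tested}
\ip w\theta=P_0\delta^3\Big(\lambda\ip u{\tilde v}+\ip{\nabla u}{\nabla\tilde v}-R\ip{\theta x}{\tilde v}\Big)+O(\eps^{1/2}Y).
\end{equation}
Since $\ip uv=\ip{\curl u}A$, the bounds \eqref{eq:t2}, \eqref{eq:t3} and \eqref{eq:psi} give
\begin{align*}
|\ip u{\tilde v}|&\lesssim\|\nabla u\|\big(\|\theta\|+\delta^2\|\nabla\theta\|\big),\\
|\ip{\nabla u}{\nabla\tilde v}|&\lesssim\delta^{-1}\|\nabla u\|\,\|\nabla\theta\|,\\
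|\ip{\theta x}{\tilde v}-\ip{\psi x}v|&=|\ip{(\theta-\psi)x}{\tilde v}|\lesssim\delta\|\nabla\theta\|^2.
\end{align*}
Inserting these estimates and \eqref{eq:sizes} into \eqref{eq:tested}, we obtain
\begin{equation}\label{eq:key}
\ip w\theta=-P_0\,\eps\,\delta^{-1}\ip{\psi x}v+O\big(\eps^{1/2}(Y+Y^{1/2}Z)\big).
\end{equation}

\emph{Step 3. Conclusion.} We first take moduli in \eqref{eq:key}. Since $|\ip{\psi x}v|\lesssim\|\theta\|Y^{1/2}$, the third bound in \eqref{eq:apriori} gives
\[
P_0|\lambda|\,\|\theta\|^2\lesssim\eps\delta^{-1}\|\theta\|Y^{1/2}+\eps^{1/2}(Y+Y^{1/2}Z).
\]
Multiplying by $\delta^2P_0|\lambda|\lesssim\eps^{1/2}$, we find $Z^2\lesssim\eps(Y+Y^{1/2}Z)$. Thus $Z\lesssim Y^{1/2}$.

We now take real parts in \eqref{eq:key}. The field $v$ is divergence-free and tangent to $\partial D$, so \eqref{eq:t1} shows that $\ip{\psi x}v=\ip{e_z\times v}v$. This number is purely imaginary. Hence $Y\lesssim\eps^{1/2}Y$, and since $Y>0$ we conclude that $\eps\gtrsim1$.
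\end{proof}

\section{Construction of the Green's functions: proof of Proposition \ref{prop:green}}\label{s:green}

\subsection{The partition}

Let $L\ge1$, and set
\[
\ell=\frac1{L\kappa},\qquad\ell_z=\frac1{L^3\nu}.
\]
Tile the horizontal plane by squares $\Sigma$ of side $\ell$. For each square, let $I_\Sigma$ be the interval of those $z$ for which $\Sigma\times\{z\}\subset\{|x|\le1-2\ell\}$. The \emph{cells} are the sets of positive volume of the form
\[
Q=\Sigma\times\big(I_\Sigma\cap[i\ell_z,(i+1)\ell_z]\big),\qquad i\in\mathbb Z.
\]
We call a cell \emph{complete} if it has height $\ell_z$, in which case $|Q|=(L^5N)^{-1}$. For $\nu\ge1$ there are $O(L^5N)$ cells, and only $O(L^2\kappa^2)$ of them are incomplete. The part of $D$ that is not covered by cells lies within distance $4\ell$ of $\partial D$.

Let $e_Q$ be the $L^2$-normalised indicator function of $Q$, and let $\Pi$ be the orthogonal projection onto the span of all the $e_Q$.

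\begin{lemma}\label{lem:cells}
If $\nu\ge1$, then $\|(I-\Pi)K\|\lesssim1/L$. For each $m$ there is also a projection $\Pi_m$ of rank $O(L^4\kappa\nu)$ such that $\|(I-\Pi_m)K_m\|\lesssim1/L$, with constants independent of $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:STbounds}, it is enough to show that $\|(I-\Pi)w\|\lesssim1/L$ whenever $w=x\cdot u$, $u=Sg$ and $\|g\|\le1$. Recall that $\|u\|\lesssim1$ and $\|\nabla u\|\lesssim\kappa$.

Let $\Omega$ be the union of the cells, and put $W=x\cdot M_\ell u$ on $\Omega$. Hardy's inequality for $w$ and the usual mollifier estimates give
\[
\|w\|_{L^2(D\setminus\Omega)}+\|w-W\|_{L^2(\Omega)}\lesssim\ell\kappa=1/L,\qquad\|\nabla W\|_{L^2(\Omega)}\lesssim\kappa.
\]
The vertical derivative satisfies a second bound. Since $\curl(e_z\times u)=-\partial_zu$, the curl of \eqref{eq:ST} reads
\[
\kappa^{-2}\tau\,\partial_zu=\curl(\mu u-g)-\kappa^{-2}\curl\Delta u\qquad\text{in }D.
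\]
On $\Omega$ we may mollify this identity, and we get
\[
\kappa^{-2}\tau\|\partial_zM_\ell u\|_{L^2(\Omega)}\lesssim\ell^{-1}+\kappa^{-2}\ell^{-2}\|\nabla u\|\lesssim L^2\kappa.
\]
Therefore
\[
\|\partial_zW\|_{L^2(\Omega)}\lesssim1+\min\{\kappa,L^2\kappa^3/\tau\}\lesssim L^2\nu.
\]
Poincar\'e's inequality on each box $Q$ now shows that $W$ differs in $L^2(\Omega)$ from its cell averages by at most
\[
C\ell\|\nabla W\|_{L^2(\Omega)}+C\ell_z\|\partial_zW\|_{L^2(\Omega)}\lesssim1/L.
\]
This proves the first claim.

For the second, replace the squares by the annuli $i\ell\le|x'|\le(i+1)\ell$, and replace $e_Q$ by $e^{im\varphi}e_Q$. There are then $O(L^4\kappa\nu)$ cells. The function $e^{-im\varphi}W$ depends only on $s=|x'|$ and $z$, and its derivatives in these variables satisfy the bounds above. Poincar\'e's inequality for the measure $s\dd s\dd z$ holds on these cells with a uniform constant, so the same argument applies.
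\end{proof}

Since $L\ge1$ is arbitrary, Lemma \ref{lem:cells} shows that the singular values of $K$ and $K_m$ obey
\[
s_k(K)\lesssim\min\{1,(N/k)^{1/5}\},\qquad s_k(K_m)\lesssim\min\{1,(\kappa\nu/k)^{1/4}\}.
\]
Summing sixth powers proves \eqref{eq:schatten}.

\subsection{Green's function on a cell}

We now work along the sequence in Proposition \ref{prop:green}. Let $x_j\to x_0\in D$. We introduce the variable $y$ by
\[
x=x_j+(y_1/\kappa,\ y_2/\kappa,\ y_3/\nu),
\]
and we normalise this change of variables so that it is unitary. Extending by zero, we regard $S$, $T$ and $K$ as uniformly bounded operators $S_j$, $T_j$ and $K_j$ on $L^2(\R^3_y)$. The rescaled domains eventually contain every compact set.

\begin{lemma}\label{lem:local}
The operators $K_j$ converge strongly to the Fourier multiplier with symbol $a(x_0,\xi,\mu)$.
\end{lemma}

\begin{proof}
Write $\nabla_\alpha=(\partial_1,\partial_2,\alpha\partial_3)$ and $\Delta_\alpha=\nabla_\alpha\cdot\nabla_\alpha$. In the new variable, the first system in \eqref{eq:ST} becomes
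\[
(\mu-\Delta_{\alpha_j})u+\frac{1-\alpha_j}{\alpha_j}\,e_z\times u+\nabla_{\alpha_j}p=g,\qquad\nabla_{\alpha_j}\cdot u=0.
\]
Although it is singular as $\alpha_j\to0$, it has many exact solutions with compact support. For $A\in C_c^\infty(\R^3;\C^3)$ and $\Phi\in C_c^\infty(\R^3)$, put
\[
u_\alpha=\nabla_\alpha\times A,\qquad g_\alpha=(\mu-\Delta_\alpha)u_\alpha-(1-\alpha)\partial_3A+\nabla_\alpha\Phi.
\]
We have $e_z\times u_\alpha=\nabla_\alpha A_3-\alpha\partial_3A$. The singular part of the Coriolis term is thus a gradient, and $S_jg_{\alpha_j}=u_{\alpha_j}$ for all large $j$. Both $u_\alpha$ and $g_\alpha$ are polynomial in $\alpha$, so $S_jg_\alpha\to u_\alpha$ in $L^2$.

On the Fourier side, $\hat u_\alpha=i|\eta|J\pi_\eta\hat A$ and
\[
\pi_\eta\hat g_\alpha=(\mu+q)\hat u_\alpha-i|\eta|\varpi\,\pi_\eta\hat A=(\mu+q+\varpi J)\hat u_\alpha.
\]
Hence $u_\alpha$ is the image of $g_\alpha$ under the bounded multiplier $(\mu+q+\varpi J)^{-1}\pi_\eta$. The same formulas show that the polynomial symbol $(\hat A,\hat\Phi)\mapsto\hat g_\alpha$ maps onto $\C^3$ whenever $\eta\ne0$, that is, for almost every $\xi$. If a field in $L^2$ is orthogonal to every $g_\alpha$, then its Fourier transform is annihilated by the adjoint symbol, and so it vanishes. The fields $g_\alpha$ are therefore dense, and $S_j$ converges strongly to the multiplier $(\mu+q+\varpi J)^{-1}\pi_\eta$.

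In the same way, $T_j(P\mu-\Delta_{\alpha_j})\Phi=\Phi$ for large $j$, so $T_j$ converges strongly to the multiplier $(P\mu+q)^{-1}$. Finally, multiplication by $x\mathbf 1_D$ converges strongly to multiplication by $x_0$. Composing these limits gives \eqref{eq:symbol}.
\end{proof}

\subsection{Gluing the cells}

Fix $n\ge7$. By Lemma \ref{lem:cells} and \eqref{eq:schatten},
\[
|\tr((I-\Pi)K^n)|\le\|(I-\Pi)K\|\,\|K^{n-1}\|_{\cS_1}\le C_nN/L.
\]
Moreover, $\tr(\Pi K^n)=\sum_Q\ip{K^ne_Q}{e_Q}$. The incomplete cells contribute at most $C_nL^2\kappa^2=C_nL^2N/\nu$ to this sum.

Define $G_j(x)=\ip{K^ne_Q}{e_Q}$ if $x$ lies in a complete cell $Q$, and $G_j(x)=0$ otherwise. Since $|Q|=(L^5N)^{-1}$, we have shown that
\begin{equation}\label{eq:glue}
\Big|\frac{\tr K^n}N-L^5\int_DG_j\dd x\Big|\le C_n\Big(\frac1L+\frac{L^2}\nu\Big).
\end{equation}

We keep $L$ fixed and let $j\to\infty$. Each $x\in D$ eventually lies in a complete cell, whose centre $x_j$ tends to $x$. In the variable $y$, the function $e_Q$ is the normalised indicator $e$ of a fixed box with sides $L^{-1},L^{-1},L^{-3}$. Lemma \ref{lem:local} gives
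\[
G_j(x)\to\frac1{(2\pi)^3}\int_{\R^3}a(x,\xi,\mu)^n|\hat e(\xi)|^2\dd\xi,\qquad\hat e(\xi)=\int_{\R^3}e^{-iy\cdot\xi}e(y)\dd y.
\]
The functions $G_j$ are uniformly bounded, so we may integrate this limit over $D$.

Finally, $L^5|\hat e|^2\le1$, and $L^5|\hat e|^2\to1$ pointwise as $L\to\infty$. Since $a^n$ is integrable by Lemma \ref{lem:symbol}, letting $j\to\infty$ and then $L\to\infty$ in \eqref{eq:glue} proves \eqref{eq:moments}. \qed

\section{Construction of the test field: proof of Proposition \ref{prop:test}}\label{s:test}

The vertical chord of $D$ through $x'$ is $|z|<h(x')$, where $h=\sqrt{1-|x'|^2}$. We shall use
\[
\rho=h^2-z^2\le h^2,\qquad\nabla(z\mp h)=(\pm x'/h,\,1),\qquad|\nabla(z\mp h)|=h^{-1},\qquad|\nabla^2h|\lesssim h^{-3}.
\]

\subsection{Inverting the Coriolis operator}

Define
\[
\gamma_\pm(x')=-\frac12\int_\R(h\pm z)\,\psi(x',z)\dd z,\qquad A=\gamma_-\nabla(z+h)-\int_{-\infty}^z(\psi x)(x',z')\dd z'.
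\]
These functions vanish where $h^2<\delta$, so they are smooth up to the equator. We have $\partial_zA=-\psi x$, and therefore
\[
e_z\times\curl A=\nabla A_z-\partial_zA=\psi x+\nabla A_z.
\]

On $\supp\psi$ we have $h-|z|=\rho/(h+|z|)\ge\delta/2$. Hence $\psi$ vanishes in the two layers $\Lambda_\pm=\{x\in D:h\mp z<\delta/2\}$. The functions $\gamma_\pm$ were chosen so that
\[
\gamma_+\nabla(z-h)-\gamma_-\nabla(z+h)=-\Big(x'\int\psi\dd z,\ \int z\psi\dd z\Big)=-\int\psi x\dd z.
\]
It follows that
\begin{equation}\label{eq:layer}
A=\gamma_\pm\nabla(z\mp h),\qquad v=\nabla\gamma_\pm\times\nabla(z\mp h)\qquad\text{in }\Lambda_\pm.
\end{equation}
On the upper and lower hemisphere respectively, $\nabla(z-h)$ and $\nabla(z+h)$ are parallel to $x$. This proves \eqref{eq:t1}.

We turn to the estimates. Clearly $|A|\lesssim\int|\psi|\dd z$, so $\|A\|\lesssim\|\psi\|$. Put
\[
H(x')=\int\Big(|\nabla\psi|+\frac{|\psi|}\rho\Big)\dd z.
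\]
The Cauchy--Schwarz inequality on each chord and Hardy's inequality give
\begin{equation}\label{eq:H}
\int_{|x'|<1}\frac{H^2}h\dd x'\lesssim\|\nabla\psi\|^2,\qquad\text{and}\qquad H=0\quad\text{where }h^2<\delta.
\end{equation}
Differentiating $\gamma_-$ and using $h^{-2}\le\rho^{-1}$, we find
\[
|\nabla\gamma_-|\lesssim hH,\qquad|\nabla^2\gamma_-|\lesssim h\int|\nabla^2\psi|\dd z+h^{-1}H.
\]
Integration from $-\infty$ to $z$ commutes with all derivatives, so
\[
v=\nabla\gamma_-\times\nabla(z+h)-\int_{-\infty}^z\curl(\psi x)\dd z'.
\]
Consequently
\begin{equation}\label{eq:vpoint}
|v|\lesssim H,\qquad|\nabla v|\lesssim\int|\nabla^2\psi|\dd z+h^{-2}H\le\int|\nabla^2\psi|\dd z+\delta^{-1}H.
\end{equation}
Together with \eqref{eq:H}, this proves the bounds on $v$ in \eqref{eq:t2}.

\subsection{The cut-off near the wall}

Let $d=\delta^{3/2}\le\delta/2$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$. We define
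\[
\tilde v=\zeta\Big(\frac{h-z}d\Big)\,\zeta\Big(\frac{h+z}d\Big)\,v.
\]
Then $\tilde v\in C_c^\infty(D)$, $|\tilde v|\le|v|$, and $\tilde v=v$ on $\supp\psi$. By \eqref{eq:layer}, $v$ is orthogonal to the gradient of each cut-off factor, so $\Div\tilde v=0$.

These gradients have size $O(1/(dh))$. They are supported in the set $\Lambda=\{x\in D:h-|z|\le d\}$, which meets each chord in a length of at most $2d$. By \eqref{eq:H} and \eqref{eq:vpoint},
\[
\int_\Lambda\frac{|v|^2}{d^2h^2}\dd x\lesssim\frac1d\int\frac{H^2}{h^2}\dd x'\lesssim d^{-1}\delta^{-1/2}\|\nabla\psi\|^2=\delta^{-2}\|\nabla\psi\|^2.
\]
This completes the proof of \eqref{eq:t2}.

Finally, $v-\tilde v$ is supported in $\Lambda$, and $\|v\|_{L^2(\Lambda)}\lesssim d^{1/2}\|\nabla\psi\|$. For $u\in H^1_0(D)$, Poincar\'e's inequality on vertical segments gives $\|u\|_{L^2(\Lambda)}\lesssim d\|\partial_zu\|$. Since $d^{3/2}=\delta^{9/4}\le\delta^2$, we obtain \eqref{eq:t3}. \qed

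\section{Extension to stress-free walls}\label{s:free}

Suppose now that $u\cdot x=0$ on $\partial D$, that the tangential stress vanishes there, and that still $\theta|_{\partial D}=0$. The rigid rotations $\omega\times x$, with $\omega\in\C^3$, are then undamped. They are orthogonal to every field $\theta x$, and they do not contribute to $w$. The space they form is invariant under the skew operator $\mathbb P(e_z\times\cdot)$, which sends $\omega\times x$ to $\frac12(e_z\times\omega)\times x$. They therefore decouple, and we restrict $\cL$ to velocities orthogonal to them.

\begin{theorem}
Theorems \ref{thm:main} and \ref{thm:count} hold for stress-free walls.
\end{theorem}

\begin{proof}
The viscous form $\|\nabla u\|^2$ is replaced by $\frac12\|\nabla u+\nabla u^{T}\|^2$. By Korn's inequality, the two are comparable on tangent fields that are orthogonal to the rigid rotations. We still have $w\in H^1_0(D)$. Hence Lemma \ref{lem:apriori} remains true, with absolute constants inserted in the bounds on $\nabla u$ and on $m$.

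In Section \ref{s:stab}, the field $v$ is now itself an admissible test function, so we take $\tilde v=v$ and do not need \eqref{eq:t3}. The identity $\ip uv=\ip{\curl u}A$ still holds, because $A\times x=0$ on $\partial D$. The rest of that proof is unchanged.

For instability, we define $S$ with the stress-free condition on all tangent divergence-free fields. It maps $\theta x$ to a field orthogonal to the rigid rotations, so Section \ref{s:reform} applies. The bounds \eqref{eq:STbounds} hold for $\kappa\ge1$ by Korn's inequality. Apart from these bounds, Section \ref{s:green} uses only Hardy's inequality for $w$, interior mollification, and solutions with compact support. None of these depends on the tangential boundary condition.
\end{proof}

\appendix

\section{The singularity of the limiting determinant}\label{s:app}

\begin{proof}[Proof of Lemma \ref{lem:symbol}]
Since $J$ is real and skew, $\|(\mu+q+\varpi J)^{-1}\|\le1/\Re\mu$. This gives the first bound on $a$. For the second, note that $|\mu+q\pm i\varpi|\gtrsim1+q+|\varpi|$ and $|\xi_3|\le q^{1/2}(1+|\varpi|)$. Hence
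\begin{equation}\label{eq:decay}
|a|\lesssim(1+q+|\varpi|)^{-2}\lesssim(1+|\xi|)^{-1}.
\end{equation}
It follows that $f$ is holomorphic for $\Re\mu>\mu_*$, where it equals
\begin{equation}\label{eq:flog}
f(\mu)=\frac1{(2\pi)^3}\int_D\int_{\R^3}\Big(\log(1-a)+\sum_{n=1}^6\frac{a^n}n\Big)\dd\xi\dd x.
\end{equation}

We now regard $a$ as a function of $\mu$ and of the parameters $(b,q,\varpi)\in[0,1]\times[0,\infty)\times\R$. At $(b,q,\varpi)=(1,0,0)$ we have $a=(\mu_*/\mu)^2$, so $1-a$ has a simple zero at $\mu_*$. By the implicit function theorem there are $r>0$ and a disc centred at $\mu_*$ on which
\[
1-a=(\mu-\mu_1)\,e^{k(\mu)}\qquad\text{whenever}\quad1-b+q+|\varpi|<r.
\]
Here $\mu_1$ is continuous in the parameters, and $k$ is holomorphic and uniformly bounded. The zero $\mu_1$ is real, because it is unique and $a$ has real coefficients. The first bound on $a$ shows that $\mu_1\le\mu_*$.

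Let $\mathcal Z$ be the set of $(x,\xi)$ with $1-b+q+|\varpi|<r$. By \eqref{eq:decay}, it is bounded. From the formula
\[
a(\mu_*)=\frac b{(P\mu_*+q)\big(\mu_*+q+\varpi^2/(\mu_*+q)\big)}
\]
we see that $0\le a(\mu_*)\le1-c$ outside $\mathcal Z$, for some $c>0$. By Cauchy's estimate, $\partial_\mu a$ is uniformly bounded near $\mu_*$. Hence $|a|\le1-c/2$ outside $\mathcal Z$ for all $\mu$ in a smaller disc, and this part of the integral \eqref{eq:flog} is holomorphic in that disc. So, up to a function that is holomorphic near $\mu_*$,
\[
f'(\mu)=\int\frac{\dd\mathfrak m(t)}{\mu-t},
\]
where $\mathfrak m$ is the image under $\mu_1$ of the measure $(2\pi)^{-3}\dd x\dd\xi$ on $\mathcal Z$.

The measure $\mathfrak m$ is finite and positive, and it is supported in $(-\infty,\mu_*]$. Its support contains $\mu_*$. Indeed, for $x=(0,0,1-s)$ and $\xi=(s,0,0)$ we have $(b,q,\varpi)\to(1,0,0)$ as $s\downarrow0$, and the parameters are continuous near each of these points.

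Suppose that the last integral extended holomorphically to a disc of radius $4s$ about $\mu_*$. Its Taylor series at $\mu_*+s$ would then have radius of convergence at least $3s$. But its $n$-th coefficient has modulus $\int(\mu_*+s-t)^{-n-1}\dd\mathfrak m(t)$. Since $\mu_*\in\supp\mathfrak m$, the $n$-th root of this number tends to $1/s$. This is a contradiction.
\end{proof}

\end{document}
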